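# CUTTING AND PASTING WILD QUOTIENTS OF AFFINE SPACE

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper is about the quotient $V/G$ of an $n$-dimensional vector space over a field $k$ of characteristic $p>0$ by a finite linear group whose order may be divisible by $p$. We ask for its class in the Grothendieck ring of varieties $K_0(\mathrm{Var}_k)$. We treat triangular linear actions, then arbitrary linear actions, and finally compare them with non-linear ones.

Two varieties are *piecewise isomorphic* if they can be partitioned into finitely many locally closed subvarieties which are isomorphic in pairs. Put $\mathbb L=[\mathbb A^1]$.

**Theorem 1.** *Suppose that $G$ preserves a complete flag in $V$. This holds, for example, if $G$ is a $p$-group. Then $V/G$ is piecewise isomorphic to $\mathbb A^n_k$. In particular,*
$$[V/G]=\mathbb L^n\quad\text{in }K_0(\mathrm{Var}_k).$$

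The field $k$ may be finite or imperfect. We also prove the theorem for affine and semilinear actions (Corollary 3.3).

The difficulty is that a wild quotient does not commute with restriction to closed subvarieties. If $Z\subset V$ is closed and $G$-stable, then $Z/G$ may be a non-trivial purely inseparable cover of its image in $V/G$. Let $J\subset K_0(\mathrm{Var}_k)$ be the subgroup generated by the differences $[Y]-[Y']$, where $Y'\to Y$ is a universal homeomorphism. It is an ideal, and $K_0(\mathrm{Var}_k)/J$ is the *modified Grothendieck ring* of Nicaise and Sebag [NS]. Whether $J=0$ is an open question, and we do not decide it.

Hartmann [Ha, Proposition 6.2] proved $[V/G]=\mathbb L^n$ modulo $J$ for wild abelian groups, when $k$ has enough roots of unity. Because of the difficulty just described, she left open the computation in the usual Grothendieck ring. Theorem 1 settles it, and does not require $G$ to be abelian. The main result of [Ha], the quotient map on the equivariant Grothendieck ring, also lifts to the usual ring when the base is a field.

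**Theorem 2.** *Let $G$ be an extension of an abelian group of exponent $e$ by a normal $p$-subgroup, and suppose that $k$ contains a primitive $e$-th root of unity. There is an additive invariant $\nu(X)\in K_0(\mathrm{Var}_k)$ of $G$-varieties with the following properties.*

1. *$\nu(X)\equiv [X/G]$ modulo $J$, with equality if the action is free or if $X$ is a linear representation.*
2. *$\nu(X)=\mathbb L^r\nu(B)$ for every equivariant affine bundle $X\to B$ of rank $r$.*

Theorem 1 cannot hold for all finite groups, since $V/G$ need not be rational [Sa]. Nevertheless, after a standard localization, inseparability makes no contribution for any linear action. Let $m=|G|$. Choose representatives $H_0$ of the conjugacy classes of subgroups of $G$, and embeddings $N_G(H_0)/H_0\subset GL_m(k)$.

**Theorem 3.** *For every finite group $G\subset GL(V)$ we have, in $K_0(\mathrm{Var}_k)$,*
$$[GL_m]\,[V/G]=\sum_{H_0}\ \sum_{H_0\subsetneq\dots\subsetneq H_r}(-1)^r\,\mathbb L^{\dim V^{H_r}}\,\big[GL_m/(N_\bullet/H_0)\big].$$
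*The inner sum runs over chains of subgroups of length $r\ge0$, up to conjugation by $N_G(H_0)$, and $N_\bullet=\bigcap_iN_G(H_i)$.*

The last result explains the restriction to linear actions.

**Theorem 4.** *Let $k$ be perfect. Consider the classes $[\mathbb A^n/\langle\sigma\rangle]-\mathbb L^n$, where $n$ is arbitrary and $\sigma$ is a triangular polynomial automorphism of order $p$. The subgroup which they generate contains $\mathbb L\cdot J$.*

So an extension of Theorem 1 to these automorphisms would force all universally homeomorphic varieties to have the same class in $K_0(\mathrm{Var}_k)[\mathbb L^{-1}]$.

In characteristic zero, the equality $[V/G]=\mathbb L^n$ for abelian groups goes back to Looijenga [Lo]. Esnault and Viehweg [EV] studied it over non-closed fields and for semilinear actions. Ekedahl [Ek] related $[V/G]$ to classes of classifying stacks by inclusion–exclusion over stabilizers, and Theorem 3 is a wild version of that computation. In Yasuda's work on the wild McKay correspondence [Ya], equalities such as that of Theorem 1 are imposed as relations in the coefficient ring.

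Note also that the rationality of $V/G$ in Theorem 1 is classical. It is due to Kuniyoshi [Ku] for $p$-groups and to Miyata [Mi] for triangular groups. Those results concern a dense open subset, whereas Theorem 1 includes the singular locus. In general, piecewise isomorphism is stronger than equality of classes [Bo].

In section 1 we prove a cancellation lemma for piecewise isomorphisms and define $\nu$. In section 2 we determine the reduced strata of a wild linear quotient. The main point is that the image of a fixed subspace is homogeneous under translations, so all the inseparability comes from an infinitesimal group of translations. In section 3 we show that dividing by such a group does not change the piecewise isomorphism class, and we deduce Theorems 1 and 2. Sections 4 and 5 contain the proofs of Theorems 3 and 4.

## 1. Preliminaries on piecewise isomorphisms

A *variety* over a field $F$ is a reduced quasi-projective $F$-scheme. Locally closed subsets and fibres carry their reduced structure.

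In sections 1–3, $[X]$ denotes the piecewise isomorphism class of $X$. These classes form a monoid under disjoint union, whose group completion is $K_0(\mathrm{Var}_F)$. An equality in this monoid over a finite extension of $F$ gives an equality over $F$.

**Lemma 1.1.** *Let $X\to Y$ and $X'\to Y$ be morphisms of varieties. If $X_y$ and $X'_y$ are piecewise isomorphic over $\kappa(y)$ for every point $y\in Y$, then $[X]=[X']$.*

*Proof.* A piecewise isomorphism over a generic point of $Y$ extends over a neighbourhood of that point. Apply noetherian induction. ∎

Subtraction is not available in the monoid. We replace it by the following lemma, which is modelled on Zylev's cancellation argument for polytopes (see [Sah]).

**Lemma 1.2.** *Suppose that $[T]=[A]+[Z]=[B]+[Z]$. Assume that $T$ contains a subvariety isomorphic to a dense open subset $O$ of $\mathbb A^n_F$, and that $Z$ is smooth of dimension less than $n$. Then $[A]=[B]$.*

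*Proof.* A smooth variety of dimension $d$ is locally standard étale over $\mathbb A^d$, so it locally embeds in $\mathbb A^{d+1}$. Hence every residue field of $Z$ is generated over $F$ by $n$ elements. We use only this property and the bound on the dimension. Both pass to closed subvarieties of $Z$.

We are given two piecewise embeddings $i,j:Z\to T$, and must show that their complements are piecewise isomorphic. Let $\xi$ be a generic point of $Z$. We claim that there is a piecewise automorphism $s$ of $T$ with $s\circ i=j$ near $\xi$, unless $\xi$ is closed and $i(\xi)=j(\xi)$. In that exceptional case we put $s=\mathrm{id}$.

Suppose that $a\ne b$ are points of $T$, and that an $F$-isomorphism of their residue fields is given. It extends to an isomorphism between dense open subsets of their closures. The closures are distinct and have the same dimension, so these subsets may be taken disjoint. Exchanging them, and fixing the rest of $T$, gives a piecewise automorphism. This proves the claim if $i(\xi)\ne j(\xi)$.

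If $i(\xi)=j(\xi)$ and $\xi$ is not closed, it suffices to find another point of $T$ with residue field $\kappa(\xi)$, and to compose two exchanges. Write $\kappa(\xi)=F(x_1,\dots,x_n)$ with $x_1$ transcendental. Choose a non-zero polynomial $f$ which vanishes on $\mathbb A^n\setminus O$, and also at $i(\xi)$ if this point lies in $O$. This is possible because $\dim Z<n$. The polynomial
$$f(x_1,\,x_2+Y_2,\dots,x_n+Y_n)\in\kappa(\xi)[Y_2,\dots,Y_n]$$
is non-zero, and $F[x_1]$ is infinite. So it is non-zero at some $(P_2,\dots,P_n)\in F[x_1]^{n-1}$. The tuple $(x_1,x_2+P_2,\dots,x_n+P_n)$ defines the required point of $O$.

In all cases $s(i(Z_0))=j(Z_0)$ for some open neighbourhood $Z_0$ of $\xi$. The set $T\setminus j(Z_0)$ still contains a dense open subset of $\mathbb A^n$. By noetherian induction, the two embeddings $s\circ i$ and $j$ of $Z\setminus Z_0$ in this set have piecewise isomorphic complements. These complements are $s(T\setminus i(Z))$ and $T\setminus j(Z)$. ∎

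Now let a finite group $G$ act on a variety $X$. The *inertia group* $I_x$ of $x\in X$ consists of the elements which fix $x$ and act trivially on $\kappa(x)$. We call the action *uniform* if $I_x$ is locally constant in $x$.

For a uniform action, the locus where $I_x=H$ is open and closed. The group $H$ acts trivially on it, and $N_G(H)/H$ acts freely. Thus $X\to X/G$ is finite étale, and for every stable subvariety $X'$ the quotient $X'/G$ is the image of $X'$ in $X/G$.

Every $G$-variety has a partition into stable subvarieties $X_i$ with uniform action, for example the partition by the order of $I_x$. We put
$$\nu(X)=\nu_G(X)=\sum_i[X_i/G].\tag{1.1}$$
Passing to a common refinement shows that this is independent of the partition. Hence $\nu$ is additive. If $X$ is the disjoint union of the translates of an open and closed subset $X'$ with stabilizer $N$, then
$$\nu_G(X)=\nu_N(X').\tag{1.2}$$
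Each $X_i/G$ is universally homeomorphic to its image in $X/G$. Therefore $\nu(X)\equiv[X/G]$ modulo $J$ in the Grothendieck ring.

## 2. The strata of a wild quotient

By a *datum* $(K,W,G)$ we mean a field $K$, a finite-dimensional affine space $W$ over $K$, and a finite group $G$ acting on $K$ and compatibly, by semi-affine maps, on $W$. Thus $G$ acts semilinearly on the space of translations $\vec W$. We regard $W$ as a variety over $F=K^G$. Let $G_0$ be the subgroup acting trivially on $K$.

Let $\Gamma\subset\vec W$ be an infinitesimal subgroup scheme over $K$, and put $W_\Gamma=W/\Gamma$. The map $W\to W_\Gamma$ is a finite universal homeomorphism. We write $U_\Gamma$ for the image of an open subset $U\subset W$. If $\Gamma$ is $G$-stable, then $G$ acts on $W_\Gamma$, and corresponding points of $W$ and $W_\Gamma$ have the same inertia group.

**Lemma 2.1.** *Let $\ell\subset\vec W$ be a line, let $\overline W=W/\ell$, and let $\overline\Gamma$ be the image of $\Gamma$ in $\vec W/\ell$. Then $W_\Gamma\cong\overline W_{\overline\Gamma}\times\mathbb A^1$ over $\overline W_{\overline\Gamma}$. In particular, $W_\Gamma$ is isomorphic to an affine space over $K$.*

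*Proof.* The projection is a torsor under $\ell/(\ell\cap\Gamma)$. Infinitesimal subgroups of $\mathbb G_a$ are Frobenius kernels, so this group is isomorphic to $\mathbb G_a$. The base is affine, so the torsor is trivial. The last assertion follows by induction. ∎

An *arrangement* for the datum is a finite $G$-stable set $\mathcal A$ of non-empty affine subspaces of $W$ such that:

- $\mathcal A$ is closed under non-empty intersections;
- $\mathcal A$ contains every non-empty fixed space $W^g$ with $g\in G_0$, and in particular $W$.

For $E\in\mathcal A$, the *stratum* $E^\circ$ is the complement in $E$ of the smaller members of $\mathcal A$. The strata partition $W$. Let $N_E$ be the stabilizer of $E$, and let $H_E\subset G_0$ be the subgroup fixing $E$ pointwise.

Every point of $E^\circ$ has inertia group $H_E$. Thus $N_E/H_E$ acts freely on $E^\circ$, and $E^\circ/N_E$ is smooth over $F$. The distinct translates of $E^\circ$ are disjoint, and each is open and closed in their union $GE^\circ$. The members of $\mathcal A$ contained in $E$ form an arrangement for the datum $(K,E,N_E)$.

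**Proposition 2.2.** *Let $\Gamma\subset\vec W$ be infinitesimal and $G$-stable, and let $q_\Gamma:W\to Y=W_\Gamma/G$ be the projection. For each $E\in\mathcal A$ there is an $N_E$-stable infinitesimal subgroup $\Gamma'\subset\vec E$ such that*
$$q_\Gamma(E^\circ)\cong E^\circ_{\Gamma'}/N_E.$$

*Proof.* Write $H=H_E$ and $N=N_E$, and consider the $K$-variety $Y'=W_\Gamma/H$.

The group $H$ acts trivially on $\vec E$. Hence the translation action of $\vec E$ on $W_\Gamma$ commutes with $H$. Taking invariants commutes with flat base change, so this action descends to $Y'$.

Choose $e\in E(K)$, and let $\Gamma'\subset\vec E$ be the scheme-theoretic stabilizer of its image in $Y'$. If we identify $E$ with $\vec E$ by means of $e$, the orbit map is the natural map $E\to Y'$. This map is finite. It is injective on geometric points, because $H$ fixes $E$ pointwise. Therefore $\Gamma'$ is infinitesimal.

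An orbit map induces an immersion of the quotient by the scheme-theoretic stabilizer [DG, III, §3]. So we have a closed immersion
$$E_{\Gamma'}\hookrightarrow Y'.\tag{2.1}$$
The scheme $E\times_{Y'}E$ consists of the pairs whose difference lies in $\Gamma'$. Since $N$ acts compatibly on $E$ and $Y'$, it preserves $\Gamma'$, and (2.1) is $N$-equivariant.

Put $Z=q_\Gamma(E^\circ)$, a locally closed subvariety of $Y$. Recall that a map $X/H\to X/G$ is étale at the image of any point whose inertia group lies in $H$ [SGA1, V, Proposition 2.2]. Thus $Y'\to Y$ is étale along $E^\circ_{\Gamma'}$.

As a set, $E^\circ_{\Gamma'}$ is open and closed in the scheme $Y'\times_YZ$, since $E^\circ$ is open and closed in $GE^\circ$. The corresponding open and closed subscheme is étale over $Z$, hence reduced. By (2.1) it equals $E^\circ_{\Gamma'}$. It follows that $E^\circ_{\Gamma'}\to Z$ is finite, étale and surjective.

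If an element of $G$ carries a geometric point of $E^\circ$ into $E^\circ$, then it lies in $N$. So $N/H$ acts simply transitively on the geometric fibres of this map. The map is therefore an $N/H$-torsor. ∎

**Example 2.3.** Let $G=\mathbb Z/p$ act on $k[x,y]$ by $x\mapsto x$, $y\mapsto y+x$. The invariants are generated by $x$ and $y^p-x^{p-1}y$. On the fixed line $x=0$, the quotient map is $y\mapsto y^p$. Here $\Gamma=0$ but $\Gamma'=\alpha_p$. This is why the induction in the next section must allow all infinitesimal subgroups.

## 3. The case of triangular actions

We call a datum *triangular* if $G$ preserves a complete flag of $K$-subspaces of $\vec W$. Then the data $(K,E,N_E)$ are also triangular. As in [Mi] and [Ha], we argue by induction along the flag.

**Lemma 3.1.** *In the notation of Lemma 2.1, suppose that $\ell$ and $\Gamma$ are $G$-stable. Let $U\subset\overline W$ be the open stratum of an arrangement for $(K,\overline W,G)$, and let $\widetilde U\subset W$ be its inverse image. Then*
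$$[\widetilde U_\Gamma/G]=\mathbb L\,[U_{\overline\Gamma}/G].$$

*Proof.* Write $\overline W_{\overline\Gamma}=\operatorname{Spec}R$ and $W_\Gamma=\operatorname{Spec}R[x]$. Let $H\subset G$ be the kernel of the action on $R$, and let $H_1$ be its image in $\operatorname{Aut}_RR[x]$. Since $R$ is a domain, each element of $H_1$ has the form $x\mapsto ax+b$ with $a\in R^*$ and $b\in R$.

The polynomial $y=\prod_{h\in H_1}h(x)$ has degree $|H_1|$ and an invertible leading coefficient. So $R[x]$ is free over $R[y]$ with basis $1,x,\dots,x^{|H_1|-1}$. Comparing degrees, we see that $\operatorname{Frac}R[y]$ is the fixed field of $H_1$. Hence $R[x]^H=R[y]$.

The group $G/H$ acts on $R[y]$ and preserves $R$, so it acts by affine substitutions in $y$. It acts freely on $U_{\overline\Gamma}$. Thus the fibres of
$$\widetilde U_\Gamma/G\longrightarrow U_{\overline\Gamma}/G$$
are twists of $\mathbb A^1$ by torsors under $\mathbb G_a\rtimes\mathbb G_m$. Such torsors over a field are trivial by Hilbert's Theorem 90. Apply Lemma 1.1. ∎

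**Theorem 3.2.** *Let $(K,W,G)$ be a triangular datum of dimension $n$, let $\Gamma\subset\vec W$ be a $G$-stable infinitesimal subgroup, and let $\mathcal A$ be an arrangement. The following equalities of piecewise isomorphism classes hold over $F=K^G$.*

*(a) $[W^\circ_\Gamma/G]=[W^\circ/G]$.*

*(b) $[q_\Gamma(S)]=\nu(S)$ for every locally closed $G$-stable union of strata $S$.*

*(c) $\nu(W)=\mathbb L^n$.*

*Proof.* We use induction on $n$, for all data at once. The case $n=0$ is clear.

Let $E\in\mathcal A$ with $E\ne W$. By Proposition 2.2, assertion (a) for $(K,E,N_E)$, and (1.2), we have
$$[q_\Gamma(E^\circ)]=[E^\circ_{\Gamma'}/N_E]=[E^\circ/N_E]=\nu(GE^\circ).\tag{3.1}$$
So (a) implies (b) for the same arrangement. Also, (b) for a larger arrangement implies (a) for $\mathcal A$, because the action on $W^\circ$ is uniform. We may therefore enlarge $\mathcal A$.

Choose a $G$-stable line $\ell\subset\vec W$ and an arrangement $\overline{\mathcal A}$ on $\overline W=W/\ell$. We may assume that $\mathcal A$ contains the inverse images of the members of $\overline{\mathcal A}$. Let $U$ be the open stratum of $\overline{\mathcal A}$. Then
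$$\widetilde U=W^\circ\sqcup S_0,$$
where $S_0$ is a union of strata of dimension less than $n$.

Put $T=(U/G)\times\mathbb A^1$. Using (3.1), Lemma 3.1 and assertion (a) for $\overline W$, in this order, we get
$$[W^\circ_\Gamma/G]+\nu(S_0)=[\widetilde U_\Gamma/G]=\mathbb L\,[U_{\overline\Gamma}/G]=[T].$$
The same computation with $\Gamma=0$ gives
$$[W^\circ/G]+\nu(S_0)=[T].$$

By (c) for $\overline W$, we have $\nu(\overline W)=\mathbb L^{n-1}$. The only summand of $\nu(\overline W)$ of dimension $n-1$ is $U/G$, so this variety is rational over $F$. Hence $T$ contains a dense open subset of $\mathbb A^n_F$. The class $\nu(S_0)$ is represented by a disjoint union of smooth varieties $E^\circ/N_E$ of dimension less than $n$. Lemma 1.2 now gives (a), and with it (b).

It remains to prove (c). Let $\overline E\in\overline{\mathcal A}$ have stabilizer $N$. Let $E$ and $S$ be the inverse images in $W$ of $\overline E$ and $\overline E^\circ$. Then $S$ is open in $E$. Apply (b) and Lemma 3.1 to the datum $(K,E,N)$, with the trivial infinitesimal subgroup. We obtain
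$$\nu_N(S)=[S/N]=\mathbb L\,[\overline E^\circ/N].$$
Summing over the $G$-orbits in $\overline{\mathcal A}$ and using (1.2), we find
$$\nu(W)=\mathbb L\,\nu(\overline W)=\mathbb L^n.\qquad∎$$

Taking $S=W$ and $\Gamma=0$ gives the following statement. Theorem 1 is the case of a linear action with $K=F=k$.

**Corollary 3.3.** *For a triangular datum $(K,W,G)$ of dimension $n$, the quotient $W/G$ is piecewise isomorphic to $\mathbb A^n$ over $K^G$.*

By an *equivariant affine bundle* we mean a torsor under a $G$-vector bundle, with a compatible action of $G$.

*Proof of Theorem 2.* We first check that every datum $(K,W,N)$ with $N\subset G$ and $k\subset K^N$ is triangular. Assume $\vec W\neq0$, and regard it as a linear representation of $N$ over $K^N$. The normal Sylow $p$-subgroup of $N$ has a non-zero fixed space. On this space the abelian quotient has an eigenvector $v$. The $K$-line $Kv$ is $N$-stable, and we continue with $\vec W/Kv$.

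Take for $\nu$ the invariant (1.1). Assertion (1) follows from section 1 and Theorem 3.2(b).

For (2), by additivity we may assume that the action on $B$ is uniform. Partition $X$ into subvarieties $X_i$ by the order of the inertia group, and consider
$$\coprod_iX_i/G\longrightarrow B/G.$$
Let $y\in B/G$, and let $b\in B$ be a point over it, with stabilizer $N$ and residue field $K$. Then $K^N=\kappa(y)$. Quotients by uniform actions commute with base change, so the fibre over $y$ represents $\nu_N(X_b)$.

The datum $(K,X_b,N)$ is triangular. By Theorem 3.2(c), this fibre is piecewise isomorphic to $\mathbb A^r_{\kappa(y)}$. Lemma 1.1 gives $\nu(X)=\mathbb L^r[B/G]=\mathbb L^r\nu(B)$. ∎

**Remark 3.4.** The equivariant Grothendieck group of [Ha] is defined by the scissor relations and the relations for equivariant affine bundles. So $\nu$ is a homomorphism from that group to $K_0(\mathrm{Var}_k)$. Its reduction modulo $J$ is the quotient map of [Ha].

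## 4. The case of arbitrary linear actions

From now on $[X]$ denotes the class in $K_0(\mathrm{Var}_k)$. For a finite subgroup $A\subset GL_m(k)$ and an $A$-variety $X$, put
$$\{X\}_A=[(X\times GL_m)/A].$$
The action on $X\times GL_m$ is free, so this invariant is additive and satisfies the analogue of (1.2).

If $A$ acts freely on $X$, then $(X\times GL_m)/A\to X/A$ is a $GL_m$-torsor. It is locally trivial in the Zariski topology, so
$$\{X\}_A=[GL_m]\,[X/A].\tag{4.1}$$

**Lemma 4.1.** *Let $E$ be a linear representation of $A$ over $k$, and let $\Gamma\subset E$ be an $A$-stable infinitesimal subgroup. Then*
$$\{E_\Gamma\}_A=\mathbb L^{\dim E}\,[GL_m/A].\tag{4.2}$$
*If $E^\circ$ is the open stratum of an arrangement of linear subspaces, then $\{E^\circ_\Gamma\}_A=\{E^\circ\}_A$.*

*Proof.* A fibre of $(E_\Gamma\times GL_m)/A\to GL_m/A$ is the twist of $E/\Gamma$ by an $A$-torsor over a field. This is the quotient of the twist of $E$, which is a vector space, by an infinitesimal subgroup. By Lemma 2.1 it is an affine space. Lemma 1.1 gives (4.2).

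For a member $D$ of the arrangement, the map $D/(\Gamma\cap D)\to E/\Gamma$ is a closed immersion. Hence
$$\{E_\Gamma\}_A=\sum_D\{D^\circ_{\Gamma\cap D}\}_{A_D},$$
where $D$ runs over representatives of the $A$-orbits and $A_D$ is its stabilizer. The left side is independent of $\Gamma$ by (4.2). By induction on the dimension, so are the terms with $D\ne E$. Therefore so is the remaining term. ∎

*Proof of Theorem 3.* Take the arrangement of the fixed spaces $V^H$, $H\subset G$. For a member $E$, the group $A=N_E/H_E$ embeds in $GL_m(k)$. By Proposition 2.2, formula (4.1) and Lemma 4.1,
$$[GL_m]\,[q_0(E^\circ)]=\{E^\circ_{\Gamma'}\}_A=\{E^\circ\}_A=[GL_m]\,[E^\circ/A].$$
Let $V_H$ be the locus of points with inertia group exactly $H$. Summing over the orbits of strata, we get
$$[GL_m]\,[V/G]=[GL_m]\,\nu(V)=\sum_{H_0}\{V_{H_0}\}_{N_G(H_0)/H_0}.\tag{4.3}$$

Now let $H\supset H_0$, and let $M$ be a subgroup with $H_0\subset M\subset N_G(H_0)\cap N_G(H)$. The partition $V^H=\coprod_{H'\supset H}V_{H'}$ and formula (4.2) give
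$$\{V_H\}_{M/H_0}=\mathbb L^{\dim V^H}\,[GL_m/(M/H_0)]-\sum_{H'}\{V_{H'}\}_{(M\cap N_G(H'))/H_0}.$$
Here $H'$ runs over the subgroups strictly containing $H$, up to conjugation by $M$. Substituting this identity repeatedly into (4.3) gives the stated formula. ∎

## 5. Non-linear actions

Let $g\in k[x_1,\dots,x_N,y]$ be a non-zero polynomial, and write $x=(x_1,\dots,x_N)$. Consider the reduced hypersurfaces
$$Z_g=\{g(x,y)=0\},\qquad Z'_g=\{g(x,z^p)=0\}$$
in $\mathbb A^{N+1}$. The substitution $y=z^p$ defines a universal homeomorphism $Z'_g\to Z_g$.

In $R=k[x,u,z,w]$ put $y=z^p-u^{p-1}z$. Let $\sigma$ be the automorphism which fixes $x$ and $u$ and acts by
$$\sigma(z)=z+u,\qquad\sigma(w)=w+g(x,y).$$
It is triangular. Since $y$ is invariant, it has order $p$.

**Proposition 5.1.** *We have*
$$[\mathbb A^{N+3}/\langle\sigma\rangle]=\mathbb L^{N+3}+\mathbb L\,\big([Z_g]-[Z'_g]\big).$$

*Proof.* The elements $v=w^p-g^{p-1}w$ and $s=uw-gz$ are invariant, and they satisfy
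$$s^p-(ug)^{p-1}s=u^pv-g^py.\tag{5.1}$$
Let $B$ be the quotient of the polynomial ring $k[x,u,y,v,s]$ by this relation. We claim that $B=R^\sigma$.

The ring $B$ is free over $k[x,u,y,v]$, in which $u$ and $g$ are coprime. Hence $B=B_u\cap B_g$ inside $B_{ug}$. Since $R_u=k[x,u^{\pm1},z,s]$, we have
$$R_u^\sigma=k[x,u^{\pm1},y,s]=B_u.$$
In particular, $B$ embeds in $R^\sigma$.

Next, $z=(uw-s)/g$, so $R_g$ is spanned over $B_g$ by $1,w,\dots,w^{p-1}$. These elements are linearly independent over the fixed field of $\sigma$. Thus $R_g^\sigma=B_g$, and the claim follows.

We now cut the hypersurface (5.1) into pieces. The locus $u\ne0$ has class $(\mathbb L-1)\mathbb L^{N+2}$. On the locus $u=0$, the coordinate $v$ is free and the equation is $s^p=-g^py$.

Where $g\neq0$, the function $z=-s/g$ satisfies $z^p=y$, and it identifies this part with $\mathbb A^1\times(\mathbb A^{N+1}\setminus Z'_g)$. Where $g=0$, we have $s=0$, and this part is $\mathbb A^1\times Z_g$. Adding the three classes gives the formula. ∎

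*Proof of Theorem 4.* By Proposition 5.1, it suffices to show that the differences $[Z_g]-[Z'_g]$ generate $J$. Let $Y'\to Y$ be a universal homeomorphism of varieties. We argue by induction on $\dim Y$, which allows us to discard closed subsets of smaller dimension.

We may thus assume that $Y$ is irreducible. After factoring the extension of function fields and shrinking, we may also assume that $k(Y')=k(Y)(a^{1/p})$ with $a\notin k(Y)^p$.

Since $k$ is perfect, $a$ belongs to a separating transcendence basis of $k(Y)$. Adjoining a primitive element to this basis, we identify $k(Y)$ with the function field of an irreducible hypersurface $Z_g$, on which $y=a$. Then $k(Y')$ is the function field of $Z'_g$.

So the maps $Y'\to Y$ and $Z'_g\to Z_g$ are isomorphic over dense open subsets. Over the complements they are universal homeomorphisms of smaller dimension, to which the induction hypothesis applies. ∎
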